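\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\calN}{\mathcal{N}}
\allowdisplaybreaks

\begin{document}

\title{Fingerprinting under Misspecified Internal Variability:\\ Sharp Conditions for Valid Climate Change Detection and Attribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Confidence intervals in optimal fingerprinting are calibrated on climate model control runs, under the assumption that simulated and observed internal variability have proportional covariance matrices. We show that most of this assumption can be dropped. The models may be wrong about all $N$ variances and about all correlations on a prescribed set of pairs. The remaining correlations may be dense and need not decay with distance. Although no individual variance can be learned from the one observed record, exchanging signs between the record and the control runs gives an exactly unbiased estimator of the variance of any linear statistic. Over well-conditioned Gaussian models, its risk is minimax up to absolute constants for every weight vector, set of pairs and number of runs. It yields asymptotically valid confidence regions with general trained weights and with ensembles of only three members. With growing ensembles, nothing is lost to regularized total least squares when proportionality does hold. When control runs are also plentiful, robust intervals as short as those of known-covariance generalized least squares exist if and only if the untrusted pairs carry a vanishing share of the weight. For non-Gaussian variability under unknown rescaling, we recover the whole sampling distribution, even when no central limit theorem holds.
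\end{abstract}

\section{Introduction}

Detection and attribution studies ask how much of an observed climate record is a response to external forcings. Optimal fingerprinting regresses the record on simulated responses, or \emph{fingerprints}, and draws its conclusions from confidence intervals for the coefficients, called \emph{scaling factors} \citep{AT99,AS03}. Only one record exists, so the covariance of its internal variability is borrowed from control runs of climate models.

Much recent work concerns the sampling error in this borrowed covariance. \citet{RAP09} regularized it by linear shrinkage, and \citet{LWYZ25} developed estimating equations. \citet{LLa} treated polynomial shrinkage with a number of runs proportional to the dimension $N$, and \citet{LLb} treated spiked covariances. The last two papers let simulated variability be inflated by unknown scalar factors. Apart from those scalars, the simulated covariance is taken to be correct.

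Whether it is correct is a long-standing concern. \citet{AT99} warned that models lack variance at small scales and proposed a residual consistency test. \citet{M22} disputed what the test establishes, and \citet{CCM24} identified agreement of the two covariances as one of two conditions on which the method rests. The data of \citet{LLa} show the difficulty. Their inflation factor is near $1$ in western North America and about $1.75$ in central North America, and their test finds departures from the scalar model on four large domains. They leave spatially varying inflation and non-Gaussian errors as open problems.

Such errors can be both harmful and hidden. Suppose the models simulate standard white noise, and a known fingerprint is supported on $N^{1/3}$ coordinates where the true variance is $4$. The residual sum of squares moves by $o_p(\sqrt N)$, so neither a scalar inflation estimate nor the residual test reacts. Yet a nominal $90\%$ interval has coverage close to $59\%$.

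Existing robust standard errors solve only part of the problem. Those of \citet{W80}, \citet{LZ86} and \citet{C99} discard products of residuals at most pairs of locations. The closest work to ours outside climate science, \citet{DIKR26}, selects the retained pairs from auxiliary samples, assuming proportional and sparse covariances. Climate fields, however, have teleconnections. For the spiked covariance $I+\one\one^\top/N$, half the variance of the spatial mean comes from correlations of order $1/N$, and any fixed set of $o(N^2)$ pairs misses that half. The question is therefore \emph{which features of internal variability the models must get right for attribution to be valid, and what it costs to distrust the rest.}

We answer this question for a class in which all variances are unknown and correlations are unknown on a graph of untrusted pairs. First, we construct an exactly unbiased variance estimator and prove that its risk is minimax (Theorems~\ref{thm:risk} and~\ref{thm:minimax}). Second, we obtain valid confidence regions with noisy fingerprints, for any relative growth of the dimension and the number of runs (Theorem~\ref{thm:wald}). Third, we give a necessary and sufficient condition, over all procedures, for this robustness to be free (Theorem~\ref{thm:iff}). Fourth, we estimate the sampling distribution without assuming asymptotic normality (Theorem~\ref{thm:law}).

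To our knowledge, the exchange identity behind these results is new. The other ingredients have precedents. Our point estimator is a split-sample instrumental variables estimator \citep{AK95}. Multiplying residuals by correlated noise recalls the dependent wild bootstrap \citep{S10}, and removing Gaussian measurement error with imaginary noise is due to \citet{St89} and \citet{NS02}. Theorem~\ref{thm:law} uses the Stein kernels of \citet{CFP19} to prove a limit theorem for inner products, of the kind studied by \citet{JLV20}.

Section~\ref{sec:setup} gives the model and assumptions, Section~\ref{sec:method} the procedures and results, and Section~\ref{sec:disc} the limitations. All proofs are in the Supplementary Material that follows the references.

\section{Problem Setup}\label{sec:setup}

The data are an observed record, $p$ forced ensembles and $m$ control runs, all in $\mathbb R^N$:
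\begin{align}
&Y=X\beta+\epsilon,\qquad X=(X_1,\dots,X_p),\label{eq:Y}\\
&\tilde X_{kl}=X_k+\eta_{kl},\qquad l=1,\dots,n_k,\quad k=1,\dots,p,\\
&Z_1,\dots,Z_m .\label{eq:Z}
\end{align}
The noise vectors are independent and centered. The $\eta_{kl}$ are copies of $\eta_k$ and the $Z_l$ are copies of $Z$. The covariances of $\epsilon$, $\eta_k$ and $Z$ are $\Gamma$, $\Psi_k$ and $\Sigma$. In \citet{LLa,LLb}, all vectors are Gaussian and these matrices are proportional.

We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm, $\circ$ for the entrywise product, and $J=\one\one^\top$. Absolute values, quotients and scalar functions of vectors act entrywise.

The analyst specifies a symmetric $0$--$1$ matrix $G$ with unit diagonal, which marks the \emph{untrusted pairs}. Let $F=J-G$. For a nonzero vector or matrix $U$ with rows $U_i$, the share of weight on these pairs is
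\[
\rho(U)=\frac{\sum_{i,j}G_{ij}\|U_i\|^2\|U_j\|^2}{\|U\|_F^4}\in[1/N,1].
\]
For rows of comparable size, $\rho(U)$ has the order of the fraction of pairs that are untrusted.

\begin{definition}\label{def:agree}
The vector $\epsilon$ \emph{agrees with $Z$ off $G$} if
\[
\E(\epsilon_i\epsilon_j)\,\E|Z_iZ_j|=\E|\epsilon_i\epsilon_j|\,\E(Z_iZ_j)\qquad\text{whenever }G_{ij}=0,
\]
where the subscripts $i,j$ denote coordinates.
\end{definition}

Gaussian vectors agree off $G$ if their correlations coincide there, whatever their variances. For any law of $Z$, agreement holds if $\epsilon$ is distributed as $AZ$ for a positive diagonal matrix $A$. Thus $G=I$ already allows a separate inflation factor for every grid box and time step.

\begin{definition}\label{def:regular}
A centered vector $\epsilon$ is \emph{$\kappa$-regular} if, with $\zeta=\epsilon/\E|\epsilon|$, both $\xi=\zeta$ and $\xi=|\zeta|-\one$ satisfy
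\[
\Var(u^\top\xi)\le\kappa\|u\|^2,\qquad \Var(\xi^\top M\xi)\le4\kappa^2\|M\|_F^2
\]
for all vectors $u$ and symmetric matrices $M$.
\end{definition}

This replaces the usual assumption of a Gaussian law with bounded spectrum, and involves only four moments. Recall that $\zeta$ satisfies a \emph{Poincar\'e inequality} with constant $\kappa$ if $\Var g(\zeta)\le\kappa\,\E\|\nabla g(\zeta)\|^2$ for smooth $g$.

\begin{lemma}\label{lem:poincare}
If $\epsilon/\E|\epsilon|$ satisfies a Poincar\'e inequality with constant $\kappa$, then $\epsilon$ is $\kappa$-regular. For a Gaussian vector, one may take $\kappa$ to be $\pi/2$ times the norm of its correlation matrix.
\end{lemma}

We hold out $2m_0$ control runs and $\nu_k=\lceil n_k/2\rceil$ members of the $k$th ensemble. The other simulations are the \emph{training data}. Let $\hat X$ and $\hat X_0$ be the $N\times p$ matrices of held-out and training ensemble means. The \emph{weights} $U\in\mathbb R^{N\times p}$ may be any function of the training data. The asymptotic results use the following conditions, with $\kappa\ge1$ fixed.

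\begin{enumerate}[label={\bf C\arabic*}]
\item\label{C1} (Asymptotic regime) The number $p$ is fixed, $N,m_0\to\infty$, $n_k\ge3$, $\|\beta\|\le\kappa$ and $\|X\|\le\kappa\sqrt N$.
\item\label{C2} (Regularity) The vectors $\epsilon$, $\eta_k$ and $Z$ are $\kappa$-regular, their coordinates have mean absolute values in $[1/\kappa,\kappa]$, and $\Gamma\succeq I/\kappa$.
\item\label{C3} (Trusted pairs) The vector $\epsilon$ agrees with $Z$ off $G$, and $\|G\circ M\|\le\kappa\|M\|$ for all $M$.
\item\label{C4} (Ensembles) Either (a) $\min_kn_k\to\infty$, or (b) each $\eta_k$ is Gaussian and agrees with $Z$ off $G$.
\item\label{C5} (Weights) $\|U\|=O_p(\sqrt N)$, $\|(U^\top X)^{-1}\|=O_p(1/N)$ and $\rho(U)=o_p(1)$.
\end{enumerate}

The norm bound in \ref{C3} holds with constant $1$ if $G$ joins the points within each cell of a partition, however large the cells. It therefore holds with constant $1+2^s$ for a union of $s$ such graphs. Examples are all pairs that share a grid box or a time step, and shifted partitions that cover all pairs within a given distance.

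\section{Methodology}\label{sec:method}

We estimate the scaling factors and the errors by
\begin{equation}\label{eq:beta}
\hat\beta=(U^\top\hat X)^{-1}U^\top Y,\qquad \hat\epsilon=Y-\hat X\hat\beta .
\end{equation}
Since $U$ is independent of $\hat X$, no inflation factor is needed to correct for the noise in the fingerprints. The difficulty is to estimate $U^\top\Gamma U$ from one draw of $\epsilon$.

\subsection{Variance Estimation by Exchanging Signs}

Let $\hat b$ be the average of $|Z_l|$ over $m_0$ of the held-out runs. Standardize the other $m_0$ as $\tilde Z_l=Z_l/(\hat b+m_0^{-1}\one)$, and put
\[
P=\frac1{m_0}\sum_l\tilde Z_l\tilde Z_l^\top,\qquad Q=\frac1{m_0}\sum_l|\tilde Z_l||\tilde Z_l|^\top .
\]
For a vector $x$, define
\begin{equation}\label{eq:swap}
\hat\Gamma(x)=xx^\top+F\circ\big\{(|x||x|^\top)\circ P-(xx^\top)\circ Q\big\}.
\end{equation}
The two terms in braces have the same magnitudes, run by run. One takes its signs from the control run and the other from $x$, so at $x=\epsilon$ their means cancel. For a weakly dependent pair, $Q_{ij}$ is near $1$, and the correction replaces the noisy product $x_ix_j$ by $|x_ix_j|P_{ij}$. If the trusted pairs are independent and $m_0\to\infty$, then \eqref{eq:swap} reduces to the classical sandwich $G\circ xx^\top$. For $G=I$,
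\[
w^\top\hat\Gamma(x)w=(w^\top x)^2+\frac1{m_0}\sum_l\Big\{\Big(\sum_iw_i|x_i|\tilde Z_{li}\Big)^2-\Big(\sum_iw_ix_i|\tilde Z_{li}|\Big)^2\Big\},
\]
which takes $O(Nm_0)$ operations.

\begin{theorem}\label{thm:risk}
Let $\epsilon$ and $Z$ have finite second moments and agree off $G$. Then $\E\hat\Gamma(\epsilon)=\Gamma$.

Suppose also that both are $\kappa$-regular and that the entries of $\E|Z|$ lie in $[1/\kappa,\kappa]$. Then, for all $N$, $m_0$, $G$ and $w\neq0$, with $v=w\circ\E|\epsilon|$,
\[
\E\big\{w^\top\hat\Gamma(\epsilon)w-w^\top\Gamma w\big\}^2\le C\|v\|^4\Big\{\rho(v)+\frac{\|v\|_\infty^2}{\|v\|^2}+\frac1{m_0}\Big\},
\]
where $C$ depends only on $\kappa$.
\end{theorem}

No bound on the variances of $\epsilon$ is needed here. Each of the three terms is unavoidable.

\begin{theorem}\label{thm:minimax}
Let $\mathcal M(G)$ consist of the pairs $(\Sigma,\Gamma)$ with spectra in $[1/2,2]$ and equal correlations off $G$. Suppose that $\epsilon\sim\calN(0,\Gamma)$ and $m\ge2$ runs from $\calN(0,\Sigma)$ are observed. For every $N$, $G$ and unit vector $w$,
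\[
\inf_{\hat V}\sup_{\mathcal M(G)}\E(\hat V-w^\top\Gamma w)^2\asymp\rho(w)+\|w\|_\infty^2+\frac1m .
\]
The infimum is over all estimators, and the implied constants are absolute.
\end{theorem}

Since $\|w\|_\infty^4\le\rho(w)$, uniformly consistent standard errors exist if and only if $\rho(w)\to0$ and $m\to\infty$.

\subsection{Asymptotic Normality and Confidence Regions}

Under \ref{C4}(a), set $\hat\Gamma_*=\hat\Gamma(\hat\epsilon)$. With bounded ensembles, fingerprint noise distorts the magnitudes $|\hat\epsilon_i|$, and a correction is needed. From two held-out members of each ensemble, form $\eta_k^*=(\tilde X_{k1}-\tilde X_{k2})/\sqrt{2\nu_k}$, and let $\eta^*=(\eta_1^*,\dots,\eta_p^*)$. Define
\[
r_N=\rho(U)+\frac1{m_0},\qquad K=\{\log(3/r_N)\}^{1/4},\qquad q(z)=\frac2\pi\int_0^K\frac{1-\cos sz}{s^2}\,ds .
\]
The entire function $q$ approximates $|x|$ on the real line. Let $\hat\Gamma_q(x)$ be \eqref{eq:swap} with $q(x)$ in place of $|x|$. Here $x$ may be complex, and transposes involve no conjugation. Under \ref{C4}(b), set
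\[
\hat\Gamma_*=\operatorname{Re}\hat\Gamma_q(\hat\epsilon-\ii\eta^*\hat\beta)+\sum_k\hat\beta_k^2\,\hat\Gamma(\eta_k^*).
\]
In both cases, let $\Gamma_*=\Gamma+\sum_k\beta_k^2\Psi_k/\nu_k$ and
\[
\hat\Xi=N(U^\top\hat X)^{-1}U^\top\hat\Gamma_*U(\hat X^\top U)^{-1},\qquad
\Xi=N(U^\top X)^{-1}U^\top\Gamma_*U(X^\top U)^{-1}.
\]

\begin{theorem}\label{thm:wald}
Suppose \ref{C1}--\ref{C5} hold. Then $\hat\Xi-\Xi=o_p(1)$. Suppose further that $\epsilon$ is Gaussian or, more generally, that the conditional law of $(U^\top\Gamma U)^{-1/2}U^\top\epsilon$ given $U$ tends to $\calN(0,I_p)$ in probability. Then
\[
\sqrt N\,\hat\Xi^{-1/2}(\hat\beta-\beta)\stackrel{D}{\longrightarrow}\calN(0,I_p).
\]
\end{theorem}

The intervals $\hat\beta_k\pm z_{1-\alpha/2}(\hat\Xi_{kk}/N)^{1/2}$ and the corresponding ellipsoid therefore have asymptotic coverage $1-\alpha$. The theorem holds along every sequence of models satisfying its conditions. Of these, $\rho(U)$ can be computed before the observations are examined.

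We next compare with regularized total least squares. Let $S=m^{-1}\sum_{l\le m}Z_lZ_l^\top$, and let $S_0$ be the same expression with the held-out terms deleted.

\begin{corollary}\label{cor:free}
Suppose \ref{C1}--\ref{C3} and \ref{C4}(a) hold, $N/m$ is bounded, $m_0=o(m)$ and $X^\top X\succeq(N/\kappa)I_p$. Let $f$ be continuous and positive on an interval $[0,\psi]$ that contains the spectrum of $S$ with probability tending to one. With $f$ acting on eigenvalues, put $W=f(S)^{-1}$ and $U=f(S_0)^{-1}\hat X_0$. Then the first two parts of \ref{C5} hold, and
\begin{equation}\label{eq:same}
\Xi=N(X^\top WX)^{-1}X^\top W\Gamma WX(X^\top WX)^{-1}+o_p(1).
\end{equation}
The last part of \ref{C5} holds, for instance, if $Z$ is Gaussian, $G$ has bounded degree, and the entries of $\Sigma^jX$ are uniformly $o(\sqrt N)$ for each fixed $j\ge0$.
\end{corollary}

In the proportional model, \eqref{eq:same} is the asymptotic covariance of total least squares with shrinkage function $f$ \citep[Lemma 3.2, Theorem 3.3 and Remark 3.5]{LLa}. Thus, under \ref{C5}, replacing one inflation factor by $N$ factors and a graph of unknown correlations does not lengthen the intervals to first order.

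\subsection{The Limits of Robustness}

The condition on $\rho$ is necessary for every procedure. To state this, take $p=1$, $\|X\|^2=N$ and Gaussian noise in \eqref{eq:Y}--\eqref{eq:Z}. Let $\Psi_1=\Sigma$ have spectrum in $[1/\kappa,\kappa]$. Let $\mathcal G_N$ consist of all $\Gamma$ with $\Sigma/2\preceq\Gamma\preceq2\Sigma$ and the same correlations as $\Sigma$ off $G$. Fix $\alpha\in(0,1)$, and write $z=z_{1-\alpha/2}$ and $\sigma_N^2=(X^\top\Sigma^{-1}X)^{-1}$.

Confidence sets $\mathcal C_N$ are \emph{honest} if
\[
\liminf_N\ \inf_{|\beta|\le1,\ \Gamma\in\mathcal G_N}\PP_{\beta,\Gamma}(\beta\in\mathcal C_N)\ge1-\alpha .
\]
They have \emph{oracle length} if, for every $\delta>0$,
\[
\sup_{|\beta|\le1}\PP_{\beta,\Sigma}\{\operatorname{Leb}(\mathcal C_N)>(1+\delta)2z\sigma_N\}\to0 .
\]
The benchmark $2z\sigma_N$ is the length of the generalized least squares interval when $X$ and $\Gamma=\Sigma$ are known.

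\begin{theorem}\label{thm:iff}
In this setting, the following hold.
\begin{enumerate}[label=(\roman*)]
\item Suppose $m/N\to\infty$, $n_1\to\infty$, and $G$ satisfies the norm bound in \ref{C3}. If $\rho(\Sigma^{-1}X)\to0$, then the interval of Theorem~\ref{thm:wald}, with $U=S_0^{-1}\hat X_0$ and $m_0=\lfloor\sqrt m\rfloor$, is honest and has oracle length.
\item If $\rho(\Sigma^{-1}X)\not\to0$, no sequence of confidence sets has both properties, even if $X$ and $\Sigma$ are known.
\end{enumerate}
\end{theorem}

One might hope to replace the unknown rescaling of each coordinate by an unknown linear distortion of each small block. Consistent standard errors are already impossible for blocks of size two.

\begin{proposition}\label{prop:mix}
Let $N$ be even, $w=\one/\sqrt N$ and $\Sigma=I+ww^\top$, all known. Let $A$ range over symmetric block diagonal matrices with $2\times2$ blocks and spectrum in $[1,2]$. There is $c>0$ such that every estimator $\hat V$ based on $\epsilon\sim\calN(0,A\Sigma A)$ satisfies
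\[
\liminf_N\sup_A\PP\big(|\hat V-w^\top A\Sigma Aw|>c\big)\ge1/3 .
\]
\end{proposition}

Arbitrary correlations within these blocks are covered by Theorem~\ref{thm:risk}. Mixing differs because it also changes the long-range correlations.

\subsection{Inference without Asymptotic Normality}

A skewed large-scale mode that projects onto the weights does not average out, and $\hat\beta$ then has a non-Gaussian limit. Its law can still be recovered. Take $G=I$, fix $k$, and let $\hat w$ be the $k$th column of $\sqrt N\,U(\hat X^\top U)^{-1}$. Define
\[
T_l=\sum_i\hat w_i|\hat\epsilon_i|\tilde Z_{li},\qquad
\hat s^2=\frac1{m_0}\sum_lT_l^2-\hat\Xi_{kk},\qquad
\hat\phi(\theta)=e^{\theta^2\hat s^2/2}\,\frac1{m_0}\sum_le^{\ii\theta T_l}.
\]
The replicates $T_l$ use $|\hat\epsilon_i|$ as an inconsistent estimate of each local scale. We show that the combined effect of these $N$ errors is asymptotically an independent Gaussian term, which the exponential factor removes. Let $\hat\mu$ be a probability measure whose characteristic function is closest to $\hat\phi$ in $L^1[0,1]$, to within $1/N$. Let $\hat c_u$ be its $u$-quantile.

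\begin{theorem}\label{thm:law}
Suppose \ref{C1}, \ref{C2}, \ref{C4}(a) and \ref{C5} hold with $G=I$. Let $Z$ satisfy a Poincar\'e inequality with constant $\kappa$, and let $\epsilon$ be distributed as $AZ$ for an unknown positive diagonal matrix $A$. Let $\mu_N$ be the conditional law of $\sqrt N(\hat\beta_k-\beta_k)$ given $U$, with quantiles $c_u$. Then $\hat c_u-c_u=o_p(1)$ for each $u\in(0,1)$. Consequently, for every $\delta>0$,
\[
\big[\hat\beta_k-(\hat c_{1-\alpha/2}+\delta)/\sqrt N,\ \ \hat\beta_k-(\hat c_{\alpha/2}-\delta)/\sqrt N\big]
\]
has asymptotic coverage at least $1-\alpha$. If the weak limit points of $\mu_N$ have no atoms, the interval with $\delta=0$ has coverage tending to $1-\alpha$.
\end{theorem}

\section{Discussion}\label{sec:disc}

For Gaussian variability with bounded spectrum, valid attribution does not require a climate model to reproduce any observed variance. It suffices to reproduce the correlations outside a known set of pairs with small weight, and Theorems~\ref{thm:minimax} and~\ref{thm:iff} show that this smallness is necessary. The results apply in any fixed basis in which the conditions hold. After a temporal Fourier transform, for example, each grid box may have its own unknown variance at every frequency. Theorem~\ref{thm:risk} also applies to other regressions with independent auxiliary samples, where it needs neither proportionality nor sparsity.

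Several questions remain. Condition \ref{C2} allows the bounded spectra and fixed spikes of \citet{LLa,LLb}, but excludes factors whose eigenvalues grow with $N$. We have not identified the most efficient weights under heterogeneous inflation, and splitting an ensemble of bounded size can cost efficiency. Finally, this paper is theoretical. In small samples $\hat\Xi$ can fail to be positive definite, and its accuracy at the dimensions of current studies remains to be assessed numerically.

\clearpage
\setcounter{section}{0}\renewcommand{\thesection}{S.\arabic{section}}
\setcounter{equation}{0}\renewcommand{\theequation}{S.\arabic{equation}}
\begin{center}{\large\bf Supplementary Material}\end{center}

Constants $C$ may change from line to line. In Lemmas~\ref{lem:mom} and~\ref{lem:HL} and in the proof of Theorem~\ref{thm:risk}, they depend only on $\kappa$. They never depend on $N$, $m$ or the $n_k$.

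\section{Technical Lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:poincare}]
The Poincar\'e inequality passes to images under $1$-Lipschitz maps. For the absolute value, approximate by $(x^2+\delta)^{1/2}$. So it holds for both choices of $\xi$. Linear functions give the first bound in Definition~\ref{def:regular}, and quadratic functions give $\Var(\xi^\top M\xi)\le4\kappa\E\|M\xi\|^2\le4\kappa^2\|M\|_F^2$. The Poincar\'e constant of a Gaussian vector is the norm of its covariance.
\end{proof}

Let $Z$ be $\kappa$-regular, with the entries of $b=\E|Z|$ in $[1/\kappa,\kappa]$. Put $\zeta_l=Z_l/b$ and $t=b/(\hat b+m_0^{-1}\one)$. Then $\tilde Z_l=t\circ\zeta_l$, and $t$ is independent of these $\zeta_l$. Let $R$ and $R_+$ be the covariances of $\zeta_l$ and $|\zeta_l|$. Both have norm at most $\kappa$.

\begin{lemma}\label{lem:mom}
If $\zeta$ is the standardized version of a $\kappa$-regular vector and $M$ is symmetric, then
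\begin{equation}\label{eq:mom}
\E(u^\top\zeta)^4\le5\kappa^2\|u\|^4,\qquad \Var(|\zeta|^\top M|\zeta|)\le C(\|M\|_F^2+\|M\one\|^2).
\end{equation}
Moreover, $\E(t_i-1)^4\le C/m_0^2$.
\end{lemma}

\begin{proof}
For \eqref{eq:mom}, take $M=uu^\top$ in Definition~\ref{def:regular}, and expand $|\zeta|=\one+\xi$. If $\hat b_i\ge b_i/2$, then $|t_i-1|\le2|\hat b_i/b_i-1|+2\kappa/m_0$. The right side has fourth moment at most $C/m_0^2$. Always $0<t_i\le\kappa m_0$. Finally, $\E e^{-s|\zeta_{li}|}\le e^{-s+\kappa s^2/2}$ for $s\geq0$, so Chernoff's bound gives $\PP(\hat b_i<b_i/2)\le e^{-m_0/(8\kappa)}$.
\end{proof}

For a vector $w$, write
\[
w^\top\hat\Gamma(x)w=x^\top Hx+|x|^\top L|x|,\qquad H=ww^\top\circ(J-F\circ Q),\quad L=ww^\top\circ F\circ P .
\]
Let $\tilde w=t\circ w$. Since $\E(P\mid t)=tt^\top\circ R$ and $\E(Q\mid t)=tt^\top\circ(J+R_+)$, the conditional means of $H$ and $L$ given $t$ are
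\begin{equation}\label{eq:bar}
\bar H=(ww^\top-\tilde w\tilde w^\top)+\tilde w\tilde w^\top\circ G-\tilde w\tilde w^\top\circ F\circ R_+,\qquad
\bar L=\tilde w\tilde w^\top\circ F\circ R .
\end{equation}

\begin{lemma}\label{lem:HL}
If $\|w\|=1$, then
\[
\E\big(\|H\|_F^2+\|\bar H\|_F^2+\|\bar L\|_F^2\big)\le C\{\rho(w)+m_0^{-1}\},\qquad
\E\|\bar L\one\|^2\le C\{\rho(w)+\|w\|_\infty^2+m_0^{-1}\}.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:mom} and Jensen's inequality give $\E t_i^2t_j^2\le C$, $\E\|\tilde w\|^4\le C$ and $\E\|\tilde w-w\|^4\le C/m_0^2$. Hence $\E\|ww^\top-\tilde w\tilde w^\top\|_F^2\le C/m_0$ and $\E\|\tilde w\tilde w^\top\circ G\|_F^2\le C\rho(w)$. For $M=R$ or $R_+$, each row has norm at most $\kappa$, so
\[
\E\|\tilde w\tilde w^\top\circ F\circ M\|_F^2\le C\sum_{i,j}(w_i^4+w_j^4)M_{ij}^2\le C\sum_iw_i^4\le C\rho(w).
\]
Also $\E\Var(Q_{ij}\mid t)\le C/m_0$, so $\E\|H-\bar H\|_F^2\le C/m_0$. This proves the first bound.

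For the second, write
\[
\bar L\one=\tilde w\circ(Rw)+\tilde w\circ\{R(\tilde w-w)\}-\tilde w\circ\{(G\circ R)\tilde w\}.
\]
The first two terms have mean squared norms at most $C\|w\|_\infty^2$ and $C/m_0$. By the Cauchy--Schwarz inequality, $\{(G\circ R)\tilde w\}_i^2\le\kappa^2\sum_jG_{ij}\tilde w_j^2$. So the third has mean squared norm at most $C\rho(w)$.
\end{proof}

\begin{lemma}\label{lem:stein}
Let $\zeta$ be centered, with Poincar\'e constant at most $C_0$, covariance $R$ and characteristic function $\phi$. Let $y$ be centered, with Poincar\'e constant at most $\gamma^2$ and $\E\|y\|^2\le C_0$. Put $s^2=\E y^\top Ry$. For all $v\in\mathbb R^N$ and $\theta\in[0,1]$,
\[
\E\big|\phi(\theta v+\theta y)-\phi(\theta v)e^{-\theta^2s^2/2}\big|\le C\gamma,
\]
where $C$ depends only on $C_0$.
\end{lemma}

\begin{proof}
We have $\|R\|\le C_0$ and $\|\nabla\phi\|\le C_0^{1/2}$. The Poincar\'e inequality for $y$ shows that $\phi(\theta v+\theta y)$ and $y^\top Ry$ have variances at most $C\gamma^2$. It remains to compute $h(\theta)$, where $h(u)=\E\phi(\theta v+uy)$ for $0\le u\le1$.

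For smooth $g$, $|\E y_ig(y)|^2\le\gamma^2\,\E y_i^2\,\E\|\nabla g(y)\|^2$. The Riesz representation theorem therefore gives a matrix function $\tau(y)$ with
\begin{equation}\label{eq:stein}
\E y_ig(y)=\sum_j\E\tau_{ij}(y)\partial_jg(y),\qquad \E\|\tau\|_F^2\le C_0\gamma^2 .
\end{equation}
Take $\zeta$ independent of $y$, and let $e_u=\exp\{\ii(\theta v+uy)^\top\zeta\}$. Applying \eqref{eq:stein} conditionally on $\zeta$,
\[
h'(u)=\ii\,\E(\zeta^\top y\,e_u)=-u\,\E(\zeta^\top\tau\zeta\,e_u)=-u\,\E\{\tr(\tau R)\,\phi(\theta v+uy)\}+O(\gamma).
\]
The last step uses $\Var(\zeta^\top\tau\zeta\mid y)\le C\|\tau\|_F^2$. Next apply \eqref{eq:stein} to $g(y)=(Ry)_i\,\phi(\theta v+uy)$ and sum over $i$. With $\phi$ and $\nabla\phi$ evaluated at $\theta v+uy$, this gives
\[
\E\{\tr(\tau R)\phi\}=\E(y^\top Ry\,\phi)-u\,\E\{(Ry)^\top\tau\nabla\phi\}=s^2h(u)+O(\gamma).
\]
Thus $h'(u)=-us^2h(u)+O(\gamma)$ and $h(0)=\phi(\theta v)$. Integration gives $h(\theta)=\phi(\theta v)e^{-\theta^2s^2/2}+O(\gamma)$.
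\end{proof}

\section{Proof of Theorem~\ref{thm:risk}}

Given $\hat b$, the mean of $|\epsilon_i\epsilon_j|P_{ij}-\epsilon_i\epsilon_jQ_{ij}$ is a bounded multiple of the difference between the two sides in Definition~\ref{def:agree}. It vanishes when $F_{ij}=1$. Hence $\E\{\hat\Gamma(\epsilon)\mid\hat b\}=\Gamma$.

Let $\zeta=\epsilon/\E|\epsilon|$ and $\hat V=w^\top\hat\Gamma(\epsilon)w=v^\top\hat\Gamma(\zeta)v$. By scaling, assume $\|v\|=1$. Form $\bar H$, $\bar L$ and $\tilde v=t\circ v$ from $v$. Conditional unbiasedness gives
\[
\E(\hat V-w^\top\Gamma w)^2=\E\Var\big(\zeta^\top\bar H\zeta+|\zeta|^\top\bar L|\zeta|\ \big|\ t\big)+\E\Var(\hat V\mid t,\zeta).
\]
By regularity and \eqref{eq:mom}, the first term is at most $C\E(\|\bar H\|_F^2+\|\bar L\|_F^2+\|\bar L\one\|^2)$. Lemma~\ref{lem:HL} bounds it as required.

For the second term, put $y=\tilde v\circ\zeta$ and $y'=\tilde v\circ|\zeta|$. Given $(t,\zeta)$, the estimator is a constant plus the average of the $m_0$ independent variables
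\[
\zeta_l^\top(y'y'^\top\circ F)\zeta_l-|\zeta_l|^\top(yy^\top\circ F)|\zeta_l| .
\]
Each has conditional variance at most $C\{\|y\|^4+\|y\circ(Fy)\|^2\}$. We have $\E\|y\|^4\le C$. By the Cauchy--Schwarz inequality and \eqref{eq:mom},
\[
\E\{\|y\circ(Fy)\|^2\mid t\}=\sum_i\tilde v_i^2\,\E\Big\{\zeta_i^2\Big(\sum_jF_{ij}\tilde v_j\zeta_j\Big)^2\Bigm|t\Big\}\le5\kappa^2\|\tilde v\|^4 ,
\]
where $\zeta_i,\zeta_j$ are coordinates of $\zeta$. So the second term is at most $C/m_0$. \qed

\section{Proof of Theorem~\ref{thm:minimax}}

The upper bound follows from Lemma~\ref{lem:poincare} and Theorem~\ref{thm:risk} with $m_0=\lfloor m/2\rfloor$, because the entries of $\E|\epsilon|$ are bounded above and below.

For the lower bound we use the two-point method \citep[Chapter 2]{T09}. If two models have Kullback--Leibler divergence at most $C$ and their targets differ by $\delta$, the minimax risk is at least a constant times $\delta^2$. For covariances with spectra in $[1/2,2]$, the divergence between centered Gaussian laws is at most a constant times the squared Frobenius distance. Each pair below lies in $\mathcal M(G)$ and has bounded total divergence.

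\emph{Untrusted correlations.} Let $\Delta=ww^\top\circ(G-I)$, so that $w^\top\Delta w=\|\Delta\|_F^2$. If $\Delta\ne0$, take $\Sigma=I$, and compare $\Gamma=I$ with $\Gamma=I+\Delta/(4\|\Delta\|_F)$. The targets differ by $\|\Delta\|_F/4$.

\emph{Unknown variances.} Choose $i$ with $|w_i|=\|w\|_\infty$. Changing the sign of $w$ if necessary, assume $w_i>0$. With $e_i$ the $i$th basis vector, let $\Sigma=I+(e_iw^\top+we_i^\top)/8$ and $D=I+e_ie_i^\top/4$. Compare $\Gamma=\Sigma$ with $\Gamma=D\Sigma D$. Since $(\Sigma w)_i\ge1/8$, the targets differ by at least $w_i(\Sigma w)_i/2\ge\|w\|_\infty/16$.

\emph{Finitely many runs.} Compare $\Sigma=\Gamma=I$ with $\Sigma=\Gamma=I+ww^\top/(4\sqrt{m+1})$. The targets differ by $1/(4\sqrt{m+1})$.

The result follows because $\rho(w)\le\|\Delta\|_F^2+\|w\|_\infty^2$. \qed

\section{Proof of Theorem~\ref{thm:wald}}

The training data are independent of everything else. By conditioning, it suffices to treat nonrandom sequences $U$ that satisfy \ref{C5}. Let $\bar\eta=\hat X-X$, with columns $\bar\eta_k$, and $d=\hat\beta-\beta$. By \ref{C2}, all noise covariances have bounded norm. Therefore
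\begin{equation}\label{eq:d}
U^\top\hat X=U^\top X+O_p(\sqrt N),\qquad d=(U^\top\hat X)^{-1}U^\top(\epsilon-\bar\eta\beta)=O_p(N^{-1/2}),
\end{equation}
and $\hat\epsilon=\epsilon-\bar\eta\hat\beta-Xd$.

Let $w=Uc/\sqrt N$ for a bounded sequence $c\in\mathbb R^p$. By polarization and \eqref{eq:d}, consistency of $\hat\Xi$ follows from
\begin{equation}\label{eq:goal}
w^\top\hat\Gamma_*w=w^\top\Gamma_*w+o_p(1).
\end{equation}
We have $\|w\|\le C$ and $\sum_iw_i^4\le\sum_{i,j}G_{ij}w_i^2w_j^2\le Cr_N\to0$. Theorem~\ref{thm:risk} and Lemma~\ref{lem:HL} give
\begin{equation}\label{eq:base}
\epsilon^\top H\epsilon+|\epsilon|^\top L|\epsilon|=w^\top\Gamma w+o_p(1),\qquad \E\|H\|_F^2\le Cr_N .
\end{equation}

\emph{Step 1: bounds for $H$.} The vectors $\epsilon$, $\bar\eta_k$ and $X_k/\sqrt N$ are independent of each other and of $H$, and their second moment matrices have bounded norm. In case (b) we add the $\eta_k^*$ to this list. By normality, $\eta^*$ is an independent copy of $\bar\eta$. For two different vectors $x,x'$ in the list, or a nonrandom one taken twice,
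\[
\E(x^\top Hx')^2\le C\E\|H\|_F^2\to0 .
\]
Also, $\bar\eta_k^\top H\bar\eta_k$ is an average of terms $\eta_{kl}^\top H\eta_{kl'}$, each with conditional variance at most $C\|H\|_F^2$ given $H$. Hence
\begin{equation}\label{eq:trace}
\bar\eta_k^\top H\bar\eta_k=\tr(H\Psi_k)/\nu_k+o_p(1).
\end{equation}
In case (b), the same holds for $\eta_k^*$.

\emph{Step 2: bounds for $L$.} Let $y,y'$ be real or complex vectors, jointly independent of the held-out control runs. Then $\E(\|\tilde w\circ y\|^2\mid y)\le C\|w\circ y\|^2$. By \ref{C3}, $\|F\circ R\|\le C$. Given $(t,y)$, the form $y^\top Ly$ is an average of $m_0$ independent quadratic forms in the $\zeta_l$, whose matrix has Frobenius norm at most $\|\tilde w\circ y\|^2$. Thus
\begin{equation}\label{eq:L}
y^\top\bar Ly'=O_p(\|w\circ y\|\,\|w\circ y'\|),\qquad y^\top(L-\bar L)y=O_p(m_0^{-1/2}\|w\circ y\|^2).
\end{equation}

\emph{Step 3: case (a).} Here $\|w\circ\epsilon\|=O_p(1)$ and
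\begin{equation}\label{eq:resid}
\|w\circ(\hat\epsilon-\epsilon)\|\le\sum_k|\hat\beta_k|\,\|w\circ\bar\eta_k\|+\|w\|_\infty\|Xd\|=o_p(1).
\end{equation}
By \eqref{eq:L}, $|\hat\epsilon|^\top L|\hat\epsilon|=|\epsilon|^\top L|\epsilon|+o_p(1)$. By Step 1,
\[
\hat\epsilon^\top H\hat\epsilon=\epsilon^\top H\epsilon+\sum_k\hat\beta_k^2\tr(H\Psi_k)/\nu_k+o_p(1).
\]
Since $\nu_k\to\infty$, it remains to show that $\tr(H\Psi_k)=O_p(1)$. From \eqref{eq:bar},
\[
\tr(\bar H\Psi_k)=w^\top\Psi_kw-\tilde w^\top(F\circ\Psi_k+F\circ R_+\circ\Psi_k)\tilde w .
\]
This is $O_p(1)$ by \ref{C3} and $\|R_+\circ\Psi_k\|\le\|R_+\|\|\Psi_k\|$. Given $t$, the difference $\tr\{(\bar H-H)\Psi_k\}$ is a centered average of forms $|\zeta_l|^\top M|\zeta_l|$ with $M=\tilde w\tilde w^\top\circ F\circ\Psi_k$. Since $\|M\|_F+\|M\one\|\le C\|\tilde w\|^2$, it is $o_p(1)$ by \eqref{eq:mom}. Now \eqref{eq:base} gives \eqref{eq:goal}.

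\emph{Step 4: case (b).} Put $\omega=\bar\eta+\ii\eta^*$ and
\[
x=\hat\epsilon-\ii\eta^*\hat\beta=\epsilon-\omega\hat\beta-Xd,\qquad x^0=\epsilon-\omega\beta .
\]
In $\omega_k^\top H\omega_k$, the traces from \eqref{eq:trace} cancel. So Step 1 gives $x^\top Hx=\epsilon^\top H\epsilon+o_p(1)$.

For real $u$, we have $0\le|u|-q(u)\le4/(\pi K)$ and $|q'(u)|\le2$, the latter by the bound on the sine integral. For complex $z$, $|q''(z)|\le(2K/\pi)e^{K|\operatorname{Im}z|}$. Integration gives
\[
|q'(z)|\le2e^{K|\operatorname{Im}z|},\qquad |q(z)|\le2|z|e^{K|\operatorname{Im}z|}.
\]
Let $\Theta_i=\exp\{K(\kappa+1)\sum_k|\eta^*_{ki}|\}$. Write $B_N$ for any bound of the form $Ce^{CK^2}$. By the choice of $K$, $B_Nr_N^{\,\delta}\to0$ for every $\delta>0$. Gaussian exponential moments, the fourth moments of $\epsilon$ and Jensen's inequality give
\begin{equation}\label{eq:Theta}
\E\|w\circ\Theta\|_\infty^4\le\sum_iw_i^4\E\Theta_i^4\le B_Nr_N,\qquad \E\|w\circ q(x^0)\|^4\le B_N .
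\end{equation}
The same bounds hold with $\tilde w$ in place of $w$. On the event $\|d\|\le1$,
\[
\|w\circ\{q(x)-q(x^0)\}\|\le2\|d\|\sum_k\|w\circ\Theta\circ\omega_k\|+2\|w\circ\Theta\|_\infty\|Xd\|=O_p(B_Nr_N^{1/4}),
\]
where we used $r_N\ge1/N$. Hence \eqref{eq:L} gives
\[
q(x)^\top Lq(x)=\Phi(\omega\beta)+o_p(1),\qquad \Phi(z)=q(\epsilon-z)^\top\bar L\,q(\epsilon-z).
\]

Condition on $(\epsilon,t)$. The function $\Phi$ is entire on $\mathbb C^N$ and grows at most exponentially. The law of $\omega\beta$ is invariant under multiplication by $e^{\ii\theta}$. Averaging over $\theta$ shows that the conditional mean of $\Phi(\omega\beta)$ is $\Phi(0)$. Its gradient is
\[
-2\,\tilde w\circ q'(x^0)\circ\big[(F\circ R)\{\tilde w\circ q(x^0)\}\big].
\]
The Gaussian Poincar\'e inequality and \eqref{eq:Theta} therefore give
\[
\E|\Phi(\omega\beta)-\Phi(0)|^2\le C\,\E\big\{\|\tilde w\circ\Theta\|_\infty^2\|\tilde w\circ q(x^0)\|^2\big\}\le B_Nr_N^{1/2}\to0 .
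\]
Finally, $\|w\circ\{q(\epsilon)-|\epsilon|\}\|\le C/K\to0$, so \eqref{eq:L} gives $\Phi(0)=|\epsilon|^\top L|\epsilon|+o_p(1)$. By \eqref{eq:base}, $w^\top\hat\Gamma_q(x)w=w^\top\Gamma w+o_p(1)$. Theorem~\ref{thm:risk} applied to $\eta_k^*$ gives $w^\top\hat\Gamma(\eta_k^*)w=w^\top\Psi_kw/\nu_k+o_p(1)$. This proves \eqref{eq:goal}.

\emph{Step 5: normality.} The vector $U^\top\bar\eta\beta/\sqrt N$ is $o_p(1)$ in case (a). In case (b) it is Gaussian and independent of $\epsilon$. Also $\|\Xi\|\le C$, and $\Xi\succeq\kappa^{-1}N(X^\top X)^{-1}\succeq\kappa^{-3}I_p$ by the Gauss--Markov inequality. The conclusion follows from \eqref{eq:d} and Slutsky's theorem. \qed

\section{Proof of Corollary~\ref{cor:free}}

If $y$ is independent of the held-out runs, \eqref{eq:mom} gives
\[
\E\{\|(S-S_0)y\|^2\mid y\}\le C\|y\|^2(m_0N+m_0^2)/m^2=o(1)\|y\|^2 .
\]
Now $0\preceq S_0\preceq S$ and $S^j-S_0^j=\sum_{h<j}S^h(S-S_0)S_0^{j-1-h}$. So $\|(S^j-S_0^j)X\|=o_p(\sqrt N)$ for each $j$. Also $\|\hat X_0-X\|=o_p(\sqrt N)$. Approximating $1/f$ uniformly by polynomials on $[0,\psi]$ gives $\|U-WX\|=o_p(\sqrt N)$. With probability tending to one, the eigenvalues of $W$ are bounded above and below. The first two parts of \ref{C5} and \eqref{eq:same} follow.

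If $G$ has bounded degree, then $\rho(U)\le C\sum_i\|U_i\|^4/\|U\|_F^4$. By the same approximation, it suffices to show $\|S^jx\|_4=o_p(1)$ for $x=X_k/\sqrt N$ and each fixed $j$. By Wick's formula, $\E S^j$ is a polynomial in $\Sigma$ of degree at most $j$ with bounded coefficients. So $\|\E S^jx\|_4\to0$. Each entry of $S^jx$ is a polynomial of degree at most $2j$ in standard Gaussian variables. For $j\ge1$, its squared gradient is at most $C\|S\|^{2j-1}/m$, and all moments of $\|S\|$ are bounded. The Poincar\'e inequality and Gaussian hypercontractivity bound its fourth central moment by $C/m^2$. Hence $\E\|S^jx-\E S^jx\|_4^4\le CN/m^2\to0$. \qed

\section{Proof of Theorem~\ref{thm:iff} and Proposition~\ref{prop:mix}}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
(i) Since $m/N\to\infty$, we have $\|S_0-\Sigma\|=o_p(1)$, and so $\|U-\Sigma^{-1}X\|=o_p(\sqrt N)$. On the unit sphere, $\rho(w)^{1/2}=\|ww^\top\circ G\|_F$ is $2$-Lipschitz. Thus \ref{C5} holds. After enlarging $\kappa$, Theorem~\ref{thm:wald} applies along every sequence with $|\beta|\le1$ and $\Gamma\in\mathcal G_N$. This gives honesty. At $\Gamma=\Sigma$, it gives $\hat\Xi/(N\sigma_N^2)\to1$ in probability, which is oracle length.

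(ii) Let $w=\Sigma^{-1}X/\|\Sigma^{-1}X\|$ and $\Delta=ww^\top\circ(G-I)$. Along a subsequence, either $\|\Delta\|_F$ or $\|w\|_\infty$ is bounded away from zero. In the first case, take $\Gamma=\Sigma+s\Delta$. In the second, choose $i$ with $|w_i|=\|w\|_\infty$, and take $\Gamma=D\Sigma D$, where $D=I\pm se_ie_i^\top$ and the sign is that of $w_i(\Sigma w)_i$. The increase in $w^\top\Gamma w$ is at least $s\|\Delta\|_F^2$ or $s^2w_i^2\Sigma_{ii}$, respectively. For a small constant $s>0$, we obtain
\begin{equation}\label{eq:alt}
\|\Sigma^{-1/2}\Gamma\Sigma^{-1/2}-I\|_F\le\tfrac12,\qquad \Gamma\in\mathcal G_N,\qquad \frac{w^\top\Gamma w}{w^\top\Sigma w}\ge1+c
\end{equation}
for some constant $c>0$.

Give $\beta$ the prior $\calN(0,N^{-1/2})$, whose mass on $[-1,1]$ tends to one. Let $\PP_0$ and $\PP_1$ be the joint laws of $\beta$ and the data when $\epsilon$ has covariance $\Sigma$ and $\Gamma$, respectively. If $1+\lambda_j$ are the eigenvalues of $\Sigma^{-1/2}\Gamma\Sigma^{-1/2}$, then
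\[
\E_0(d\PP_1/d\PP_0)^2=\prod_j(1-\lambda_j^2)^{-1/2}\le2 .
\]
So events whose probability vanishes under $\PP_0$ also have vanishing probability under $\PP_1$.

Let $\check\beta=\sigma_N^2X^\top\Sigma^{-1}Y$ and $a_N=(1+\sqrt N\sigma_N^2)^{-1}$. Under $\PP_0$, the posterior of $\beta$ is $\calN(a_N\check\beta,a_N\sigma_N^2)$. Hence $T=(\beta-a_N\check\beta)/(a_N^{1/2}\sigma_N)$ is standard normal and independent of the data. Since $\sigma_N^2\asymp1/N$, we have $T=(\beta-\check\beta)/\sigma_N+o_p(1)$ under both laws. With $\mathcal I=[-z,z]$, \eqref{eq:alt} gives
\begin{equation}\label{eq:under}
\limsup\PP_1(T\in\mathcal I)<1-\alpha .
\end{equation}

Suppose that $\mathcal C_N$ is honest and has oracle length. Put $\mathcal K=(\mathcal C_N-a_N\check\beta)/(a_N^{1/2}\sigma_N)$. After replacing $\mathcal K$ by $\mathcal I$ on an event of vanishing probability, we may assume that $\operatorname{Leb}(\mathcal K)\le2z+o(1)$ surely. Honesty gives $\PP_j(T\in\mathcal K)\ge1-\alpha-o(1)$ for $j=0,1$. With $\varphi$ the standard normal density,
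\[
\int_{\mathcal K\triangle\mathcal I}|\varphi-\varphi(z)|=1-\alpha-\int_{\mathcal K}\varphi+\varphi(z)\{\operatorname{Leb}(\mathcal K)-2z\}.
\]
The $\PP_0$-mean of the right side is at most $o(1)$. Therefore, for every $\delta>0$,
\[
\PP_0(T\in\mathcal K\triangle\mathcal I)\le\PP_0\{|\varphi(T)-\varphi(z)|\le\delta\}+o(1)/\delta .
\]
Letting $N\to\infty$ and then $\delta\to0$ shows that this probability vanishes under $\PP_0$, and hence under $\PP_1$. So $\PP_1(T\in\mathcal I)\ge1-\alpha-o(1)$, contradicting \eqref{eq:under}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mix}]
Draw the blocks of $A$ independently from one of two priors. Under the first, a block is $O\operatorname{diag}(1,2)O^\top$ with $O$ a uniform rotation. Under the second, it is $sI_2$, where $s=(\cos^2\theta+4\sin^2\theta)^{1/2}$ and $\theta$ is uniform. Applied to a standard normal vector $g_0\in\mathbb R^2$, either random block gives a rotation invariant vector with length distributed as $s\|g_0\|$. So, for $g\sim\calN(0,I_N)$, the law of $Ag$ is the same under both priors.

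The density of $\calN(0,\Sigma)$ is at least $2^{-1/2}$ times that of $\calN(0,I_N)$. Both marginal laws of $\epsilon$ thus dominate $2^{-1/2}$ times a common probability measure. The two error probabilities of any test between them sum to at least $2^{-1/2}>2/3$.

The target is $\|Aw\|^2+(w^\top Aw)^2$. By the law of large numbers, it tends to $5/2+(3/2)^2$ under the first prior and to $5/2+(\E s)^2$ under the second. Strict concavity of the square root gives $\E s>\E(\cos^2\theta+2\sin^2\theta)=3/2$. Let $c$ be one third of the gap between the limits, and apply the testing bound to the test that selects the limit nearer to $\hat V$.
\end{proof}

\section{Proof of Theorem~\ref{thm:law}}

As before, treat $U$ as nonrandom. Let $w$ be the $k$th column of $\sqrt N\,U(X^\top U)^{-1}$. Put $v=w\circ\E|\epsilon|$ and $\zeta=\epsilon/\E|\epsilon|$. Then $\|v\|\le C$ and $\|v\|_\infty\to0$. The vectors $\zeta$ and $\zeta_l$ have the same law, which has bounded Poincar\'e constant. Call its characteristic function $\phi$. By \eqref{eq:d},
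\[
\sqrt N(\hat\beta_k-\beta_k)=v^\top\zeta+o_p(1).
\]

It suffices to argue along subsequences on which $v^\top\zeta$ converges in law to some $\mu$. The Poincar\'e inequality passes to $\mu$. Hence $\mu$ has a finite exponential moment \citep[Section 3.1]{L01}. Its support is an interval, since a gap would give a bounded smooth function with positive variance and zero derivative on the support. In particular, its quantile function is continuous on $(0,1)$.

Write $w\circ|\epsilon|=v+y$, where $y=v\circ(|\zeta|-\one)$. The vector $y$ is centered, has Poincar\'e constant at most $C\|v\|_\infty^2\to0$, and satisfies $\E\|y\|^2\le C$. Let $s^2=\E y^\top Ry$. By \eqref{eq:d}, $\hat w-w=U\hat c/\sqrt N$ with $\hat c=o_p(1)$. Together with \eqref{eq:resid} and Lemma~\ref{lem:mom}, this gives
\[
\big\|\hat w\circ t\circ|\hat\epsilon|-(v+y)\big\|=o_p(1).
\]
Now $T_l=(\hat w\circ t\circ|\hat\epsilon|)^\top\zeta_l$, and the $\zeta_l$ are independent of the coefficient vector. The conditional Chebyshev inequality, the Lipschitz bound for $\phi$ and Lemma~\ref{lem:stein} give, for $\theta\in[0,1]$,
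\[
\frac1{m_0}\sum_le^{\ii\theta T_l}=\phi(\theta v+\theta y)+o_p(1)=\phi(\theta v)e^{-\theta^2s^2/2}+o_p(1).
\]
Similarly, \eqref{eq:mom} and the Poincar\'e inequality for $y$ give
\[
\frac1{m_0}\sum_lT_l^2=(v+y)^\top R(v+y)+o_p(1)=v^\top Rv+s^2+o_p(1).
\]
Condition \ref{C3} holds with $G=I$, so the first part of Theorem~\ref{thm:wald} gives $\hat\Xi_{kk}=v^\top Rv+o_p(1)$. Thus $\hat s^2-s^2=o_p(1)$, and $\hat\phi(\theta)$ converges in probability to the characteristic function $\phi_\mu(\theta)$ of $\mu$. Since $|\hat\phi|\le e^{|\hat s^2|/2}=O_p(1)$ on $[0,1]$, the convergence also holds in $L^1[0,1]$. By the definition of $\hat\mu$,
\[
\int_0^1|\phi_{\hat\mu}-\phi_\mu|\le2\int_0^1|\hat\phi-\phi_\mu|+\frac1N=o_p(1).
\]

Pass to a further subsequence on which this convergence is almost sure. The inequality $\hat\mu\{|x|>2/u\}\le u^{-1}\int_{-u}^u(1-\phi_{\hat\mu})$ shows that the measures $\hat\mu$ are tight. Every limit point has characteristic function $\phi_\mu$ on $[-1,1]$, and therefore the same moments as $\mu$. Since $\mu$ has an exponential moment, the limit point is $\mu$.

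Hence $\hat\mu\to\mu$ weakly in probability, while $\mu_N\to\mu$ weakly. Continuity of the quantile function of $\mu$ implies that $\hat c_u$ and $c_u$ converge to the same limit. Both coverage statements follow. \qed

\end{document}
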